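\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,times,hyperref}

\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Riem}{{\rm Riem}}

\title[Geodesics under Curvature Bounds]{A Short Proof of Existence and Uniqueness\\ of Weak Geodesics under Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Reintjes and Temple that the geodesic equation of an $L^{2p}$ connection, $p>n$, is solvable when the curvature lies in $L^p$, and uniquely solvable when it lies in $W^{1,p}$. The RT-equations are not used. The regularizing coordinates solve one scalar linear equation and are given by a geometric series. Uniqueness follows from Gronwall's inequality, with no second regularization, and needs only $L^\infty$ curvature. The proof also shows that for non-symmetric connections the original statement requires a correction: weak solutions exist if and only if the torsion lies in $W^{1,p}$.
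\end{abstract}

\maketitle

\section{Introduction} \label{Sec_intro}

We give a direct proof of existence and uniqueness for the initial value problem\footnote{Indices range over $1,\dots,n$. An index repeated in upper and lower position is summed, and all other sums are written out.}
\beq \label{ivp}
\begin{cases}
\ddot\gamma^k + \Gamma^k_{ij}(\gamma)\,\dot\gamma^i\dot\gamma^j = K^k(t,\gamma,\dot\gamma), \cr
\gamma(t_0)=x_0, \quad \dot\gamma(t_0)=v_0,
\end{cases}
\eeq
when the connection $\Gamma$ lies only in $L^{2p}$, $p>n$, but its Riemann curvature is controlled. The case $K=0$ is the geodesic equation. Such a $\Gamma$ cannot be evaluated along a curve, so Reintjes and Temple \cite{RT_geo} define weak solutions as curves which solve \eqref{ivp} classically in coordinates where the connection is in $W^{1,p}$. Their main theorem gives existence of geodesics when $\Riem(\Gamma)\in L^p$, and uniqueness when $\Riem(\Gamma)\in W^{1,p}$.

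The proof in \cite{RT_geo} rests on two optimal regularity theorems, each the subject of a separate paper. The first \cite{RT_low} lifts $\Gamma$ to $W^{1,p}$, where Peano's Theorem applies. The second \cite{RT_high} lifts it further to $W^{2,p}$, where the Picard--Lindel\"of Theorem applies. Both use the RT-equations, an elliptic system for the Jacobian of the coordinate transformation, the regularized connection, and an auxiliary field which makes the Jacobian integrable to coordinates. The later treatments known to us \cite{RT_ess, KRSV} rely on the same system.

We replace the first theorem by the following observation. The connection in new coordinates $y$ is, up to Jacobian factors, the covariant Hessian
$$
H_{ij}=\partial_i\partial_j y-\Gamma^k_{ij}\,\partial_k y .
$$
The curvature controls the curl of $H$. For a symmetric trace-free matrix field, the divergence is a contraction of the curl. So, for symmetric $\Gamma$, all first derivatives of $H$ are controlled once $H$ is trace-free, that is, once each coordinate function solves
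\beq \label{gauge}
\Delta y=\sum_l\Gamma^k_{ll}\,\partial_k y ,
\eeq
where $\Delta$ is the Euclidean Laplacian. This equation is scalar and linear. Its unknown is the coordinate itself, so no integrability condition arises. The second theorem is not needed at all, because the Gronwall estimate for two geodesics can be arranged so that $\Gamma$ is differentiated only through its curl.

Several of the ideas have earlier sources. Equation \eqref{gauge} is modeled on the harmonic coordinates of DeTurck and Kazdan \cite{DK}, and choosing a gauge to control the divergence is the method of Uhlenbeck \cite{Uhl}. The use of the Euclidean Laplacian for a non-Riemannian connection comes from \cite{RT_low}, as do the field $H$ (which is $-J\tilde\Gamma$ in the notation there) and the cancellation in its curl. A different, nonlinear elliptic gauge for Lorentzian metrics appears in \cite{Braun}. The principle that a bounded exterior derivative can replace a Lipschitz condition in ODE uniqueness is due to Hartman \cite{Har50,Har59}, who applied it to geodesics of $C^1$ metrics. Our Lemma \ref{Lemma_ode} is an instance of it. What we add is the trace condition \eqref{gauge} in place of the RT-equations, and its combination with Hartman's principle.

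One correction is needed. The theorems in \cite{RT_geo} are stated with no condition on the torsion, and in that generality the existence assertions are false, even for bounded flat connections. We show that a weak solution exists exactly when the torsion is in $W^{1,p}$ near $x_0$. This holds for all symmetric connections, including those of General Relativity. Thus the proof below covers every case in which the conclusions of \cite{RT_geo} are true.

Section \ref{Sec_results} contains the statements. Section \ref{Sec_Hessian} records the identities satisfied by $H$, and Section \ref{Sec_optimal} constructs the coordinates. The theorems are proven in Section \ref{Sec_Proof}, and the counterexample is given in Section \ref{Sec_Discussion}. The results we quote without proof are all classical, and are listed in Appendix \ref{Sec_classical}.

\section{Statement of results} \label{Sec_results}

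Let $\Omega\subset\R^n$ be open, $n\geq2$, let $x_0\in\Omega$, and fix $n<p<\infty$. Function spaces, convergence and Lipschitz conditions are local unless a domain is displayed. The force $K$ is always continuous. As in \cite{RT_geo}, $\Gamma$ is the matrix valued $1$-form $\Gamma_j\,dx^j$ with $(\Gamma_j)^k_i=\Gamma^k_{ij}$. Its curl, curvature and torsion are
\begin{gather*}
(d\Gamma)_{lj}\equiv\partial_l\Gamma_j-\partial_j\Gamma_l, \qquad
\Riem(\Gamma)_{lj}\equiv(d\Gamma)_{lj}+\Gamma_l\Gamma_j-\Gamma_j\Gamma_l, \\
T^k_{ij}\equiv\Gamma^k_{ij}-\Gamma^k_{ji},
\end{gather*}
with derivatives taken as distributions. For $\Gamma\in L^{2p}$, H\"older's inequality shows that $\Riem(\Gamma)\in L^p$ if and only if $d\Gamma\in L^p$.

\subsection{Weak solutions by coordinate transformation}

A \emph{coordinate transformation} is a $C^1$ diffeomorphism $x\to y$ of class $W^{2,1}$, defined on an open subset of $\Omega$. Writing $J^a_i\equiv\partial_iy^a$, the transformed connection and force are determined by
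\beq \label{law}
J^a_k\,\Gamma^k_{ij}=\partial_i\partial_jy^a+(\Gamma_y)^a_{bc}(y)\,J^b_iJ^c_j,
\qquad K_y(t,y,Jv)=J\,K(t,x,v).
\eeq
We call $y$ \emph{regularizing} if $\Gamma_y\in W^{1,p}$. In that case $\Gamma_y$ is continuous.

\begin{Def} \label{Def_weak}
A $C^1$ curve $\gamma$ with the initial data in \eqref{ivp} is a weak solution if, near each time, there is a regularizing $y$ for which $y\circ\gamma$ is a $C^2$ solution of the equation with coefficients $\Gamma_y$ and $K_y$.
\end{Def}

This is \cite[Def.~2.1]{RT_geo}, except that we let the chart vary along the curve. The solutions we construct lie in a single chart.

\begin{Thm} \label{Thm_existence}
Let $\Gamma\in L^{2p}$ and $\Riem(\Gamma)\in L^p$. Then \eqref{ivp} has a weak solution if and only if
\beq \label{torsion}
T\in W^{1,p}\ \text{ in a neighborhood of }x_0 .
\eeq
In particular, a weak solution exists whenever $\Gamma$ is symmetric.
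\end{Thm}

\begin{Thm} \label{Thm_uniqueness}
Let $\Gamma\in L^{2p}$ and $\Riem(\Gamma)\in L^\infty$. Suppose either that $K=0$, or that $\Gamma\in L^\infty$ and $K$ is Lipschitz. Then any two weak solutions of \eqref{ivp} agree on their common interval of definition.
\end{Thm}

Since $W^{1,p}\subset L^\infty$, these statements contain Theorems 2.2 and 2.3 of \cite{RT_geo}, with the necessary condition \eqref{torsion} supplied. Theorem \ref{Thm_uniqueness} also gives uniqueness when $\Gamma$ and $\Riem(\Gamma)$ are merely bounded, a case left open in \cite[Sec.~6]{RT_geo}.

\subsection{Weak solutions as limits of smooth solutions} \label{Sec_moll}

Let $y$ be regularizing near $x_0$. Take smooth connections $\Gamma_y^\epsilon\to\Gamma_y$ in $W^{1,p}$, smooth diffeomorphisms $y_\epsilon\to y$ in $W^{2,2p}$ near $x_0$, and smooth $K^\epsilon\to K$ uniformly. The mollification of \cite{RT_geo} is of this kind, see Appendix \ref{Sec_curvature}. Define $\Gamma^\epsilon$ in $x$-coordinates by \eqref{law}, with $y_\epsilon$ and $\Gamma^\epsilon_y$ in place of $y$ and $\Gamma_y$. Let $\gamma_\epsilon$ be the smooth solution of \eqref{ivp} with coefficients $\Gamma^\epsilon$ and $K^\epsilon$. The next theorem recovers Theorems 2.4 and 2.5 of \cite{RT_geo}.

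\begin{Thm} \label{Thm_moll}
Let $\Gamma\in L^{2p}$ and $\Riem(\Gamma)\in L^p$, and assume \eqref{torsion}. Then:
\begin{enumerate}[(i)]
\item For small $\epsilon$, all $\gamma_\epsilon$ exist on one interval about $t_0$.
\item Near $x_0$, $\Gamma^\epsilon\to\Gamma$ in $L^{2p}$ and $\Riem(\Gamma^\epsilon)\to\Riem(\Gamma)$ in $L^p$.
\item Every sequence $\epsilon\to0$ has a subsequence along which $\gamma_\epsilon$ converges in $C^1$, and every such limit is a weak solution. Under the hypotheses of Theorem \ref{Thm_uniqueness}, the whole family converges to the unique weak solution.
\end{enumerate}
\end{Thm}

\section{Connection regularity and the covariant Hessian} \label{Sec_Hessian}

The transformation law \eqref{law} can be written as
\beq \label{H}
H^a_{ij}\;\equiv\;\partial_i\partial_jy^a-\Gamma^k_{ij}J^a_k\;=\;-(\Gamma_y)^a_{bc}(y)\,J^b_iJ^c_j .
\eeq
We first read off what this says about regularity. Part (a) below is a familiar argument, cf.\ \cite{CH,RT_ess}.

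\begin{Lemma} \label{Lemma_reg}
Let $\Gamma\in L^{2p}$, and let $y$ be a coordinate transformation.
\begin{enumerate}[(a)]
\item If $y$ is regularizing, then $y\in W^{2,2p}$. If in addition $\Gamma\in L^\infty$, then $J$ is Lipschitz, and if $\Gamma$ is continuous, then $y\in C^2$.
\item If $y\in W^{2,2p}$, then $y$ is regularizing if and only if $H\in W^{1,p}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (a), $J$ and the right hand side of \eqref{H} are continuous. Hence $\partial_i\partial_jy$ is in $L^{2p}$, $L^\infty$ or $C^0$ whenever $\Gamma$ is. In (b), $J$ and $J^{-1}$ lie in $W^{1,p}$, which is an algebra preserved by $C^1$ changes of variable. So the claim follows from \eqref{H}.
\end{proof}

Now let $\Gamma\in L^{2p}$, $d\Gamma\in L^p$ and $y\in W^{2,2p}$, and suppress the index $a$. Since partial derivatives commute, the skew part and the curl of $H$ are
\begin{align}
H_{ij}-H_{ji}&=-T^k_{ij}J_k, \label{skew}\\
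F_{ijl}\equiv\partial_lH_{ij}-\partial_jH_{il}
&=-\big(\partial_l\Gamma^k_{ij}-\partial_j\Gamma^k_{il}\big)J_k-\Gamma^k_{ij}\,\partial_lJ_k+\Gamma^k_{il}\,\partial_jJ_k . \label{curl}
\end{align}
For smooth $y$, \eqref{curl} is the product rule for distributions. It extends to $y\in W^{2,2p}$ by mollifying $y$, because $J$ then converges uniformly and $\partial J$ converges in $L^{2p}$. The first term on the right is in $L^p\cdot L^\infty$, and the other two are in $L^{2p}\cdot L^{2p}$. Therefore
\beq \label{curl_Lp}
F\in L^p .
\eeq

\section{Optimal regularity from one linear equation} \label{Sec_optimal}

\begin{Thm} \label{Thm_optimal}
Let $\Gamma\in L^{2p}$ and $d\Gamma\in L^p$, and assume \eqref{torsion}. Then there is a regularizing coordinate transformation near $x_0$.
\end{Thm}

\begin{proof}
We first solve \eqref{gauge}. Fix a ball $B\Subset\Omega$ centered at $x_0$, and let $N$ be the Newtonian potential on $B$. Set $b^k\equiv\sum_l\Gamma^k_{ll}$ on a smaller ball $B_r(x_0)$, and $b^k\equiv0$ elsewhere. By \eqref{CZ} and Morrey's inequality, the operator $Lu\equiv N(b^k\partial_ku)$ satisfies
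$$
\|Lu\|_{W^{2,2p}(B)}\leq C\|b\|_{L^{2p}(B)}\|\nabla u\|_{L^\infty(B)}\leq C'\|b\|_{L^{2p}(B)}\|u\|_{W^{2,2p}(B)},
$$
with $C'$ independent of $r$. Thus $\|L\|\to0$ as $r\to0$. For small $r$ the series
$$
y^a\equiv x^a+Lx^a+L^2x^a+\cdots
$$
converges in $W^{2,2p}(B)$, and $y\to x$ in $W^{2,2p}(B)\subset C^1(\overline B)$ as $r\to0$. Fix $r$ so small that $J(x_0)$ is invertible. Then $y$ is a coordinate transformation near $x_0$. From $y=x+Ly$ we get $\Delta y=b^k\partial_ky$, which on $B_r(x_0)$ says that
\beq \label{trace}
\sum_lH_{ll}=0 .
\eeq

We now show that $H\in W^{1,p}$ near $x_0$. By \eqref{trace}, the divergence of $H$ is
\begin{align*}
D_i\equiv\sum_l\partial_lH_{il}
&=\sum_l\big(\partial_lH_{li}-\partial_iH_{ll}\big)+\sum_l\partial_l\big(H_{il}-H_{li}\big)\\
&=\sum_lF_{lil}-\sum_l\partial_l\big(T^k_{il}J_k\big).
\end{align*}
This lies in $L^p$ near $x_0$, by \eqref{curl_Lp} and \eqref{torsion}. The definitions of $F$ and $D$ give
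$$
\Delta H_{ij}=\sum_l\partial_lF_{ijl}+\partial_jD_i .
$$
The right hand side is a sum of first derivatives of $L^p$ functions, so $H\in W^{1,p}$ by \eqref{interior}. By Lemma \ref{Lemma_reg}(b), $y$ is regularizing.
\end{proof}

\section{Proofs of the theorems} \label{Sec_Proof}

\subsection{Existence - Proof of Theorem \ref{Thm_existence}}

Assume \eqref{torsion}, and take $y$ from Theorem \ref{Thm_optimal}. Since $\Gamma_y$ and $K_y$ are continuous, Peano's Theorem gives a $C^2$ solution in $y$-coordinates with data $y(x_0)$ and $J(x_0)v_0$. Its image under $y^{-1}$ is a weak solution.

Conversely, if a weak solution exists, then some $y$ is regularizing near $x_0$. By Lemma \ref{Lemma_reg}, both $H$ and $J^{-1}$ lie in $W^{1,p}$, and \eqref{skew} gives $T\in W^{1,p}$. \hfill $\Box$

\subsection{Uniqueness - Proof of Theorem \ref{Thm_uniqueness}}

We begin with classical solutions. The idea is to compare the velocities of two solutions after transporting one of them, to first order, along the segment which joins the curves.

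\begin{Lemma} \label{Lemma_ode}
Let $\Gamma$ be continuous with $d\Gamma\in L^\infty$, and let $K$ be Lipschitz. Then any two $C^2$ solutions $\gamma_0,\gamma_1$ of \eqref{ivp} agree near $t_0$.
\end{Lemma}

\begin{proof}
Restrict to a compact interval about $t_0$ on which both curves stay in a ball $B\Subset\Omega$. Constants $C$ may depend on the two curves, but not on $t$. Put $z\equiv\gamma_1-\gamma_0$ and $\gamma_s\equiv\gamma_0+sz$ for $0\leq s\leq1$, and introduce the matrices
$$
M_s(t)\equiv\Gamma_j(\gamma_s)\,\dot\gamma_s^j,\qquad A(t)\equiv\int_0^1\Gamma_j(\gamma_s)\,z^j\,ds .
$$
Clearly $|A|\leq C|z|$. We claim that $A$ is Lipschitz, with
\beq \label{Stokes}
\big|\dot A-(M_1-M_0)\big|\leq C|z|\quad\text{a.e.}
\eeq
For any smooth $\Gamma$, the chain rule gives
$$
\partial_t\big(\Gamma_j(\gamma_s)z^j\big)-\partial_sM_s=(d\Gamma)_{lj}(\gamma_s)\,\dot\gamma_s^l\,z^j .
$$
Integrating over $0\leq s\leq1$ and $t_1\leq t\leq t_2$, we obtain
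$$
\Big|A(t_2)-A(t_1)-\int_{t_1}^{t_2}(M_1-M_0)\,dt\Big|\leq C\,\|d\Gamma\|_{L^\infty(B)}\int_{t_1}^{t_2}|z|\,dt .
$$
Apply this to the mollifications of the given $\Gamma$, keeping the curves fixed. The mollifications converge uniformly on $B$, and their curls are uniformly bounded there. Passing to the limit proves the claim.

Now set $w\equiv\dot z+A\dot\gamma_0$. For $s=0,1$ the equation reads $\ddot\gamma_s=K_s-M_s\dot\gamma_s$, where $K_s\equiv K(t,\gamma_s,\dot\gamma_s)$. Hence
$$
\dot w=(K_1-K_0)-M_1\dot z+\big(\dot A-M_1+M_0\big)\dot\gamma_0+A\ddot\gamma_0 ,
$$
and \eqref{Stokes} gives $|\dot w|\leq C(|z|+|\dot z|)$. Since $|\dot z|\leq|w|+C|z|$, we conclude that
$$
|\dot z|+|\dot w|\leq C\big(|z|+|w|\big)\quad\text{a.e.}
$$
Both $z$ and $w$ vanish at $t_0$, so $z\equiv0$ by Gronwall's inequality.
\end{proof}

Let $\gamma_0,\gamma_1$ now be weak solutions. The set of times at which their positions and velocities agree is closed and contains $t_0$, so it suffices to show that it is open. At such a time, let $y$ and $y'$ be the regularizing coordinates of $\gamma_0$ and $\gamma_1$. The transition $y\to y'$ takes the continuous connection $\Gamma_y$ to $\Gamma_{y'}\in W^{1,p}$, so it is $C^2$ by Lemma \ref{Lemma_reg}(a). By the classical chain rule, both curves therefore solve the equation in $y$-coordinates.

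The curvature transforms as a tensor (Lemma \ref{Lemma_curv}), so $\Riem(\Gamma_y)\in L^\infty$. As $\Gamma_y$ is continuous, it follows that $d\Gamma_y\in L^\infty$. Moreover $K_y$ is Lipschitz: either it vanishes, or $\Gamma\in L^\infty$ and $J$ is Lipschitz by Lemma \ref{Lemma_reg}(a). Lemma \ref{Lemma_ode}, applied in $y$-coordinates, shows that the curves agree at nearby times. \hfill $\Box$

\subsection{Convergence under mollification - Proof of Theorem \ref{Thm_moll}}

A regularizing $y$ exists by Theorem \ref{Thm_optimal}, and (ii) is part of Lemma \ref{Lemma_curv}. By \eqref{H}, the curve $y\circ\gamma$ solves the equation in $y$-coordinates exactly when $\gamma$ and $u\equiv J(\gamma)\dot\gamma$ solve
\beq \label{system}
\dot\gamma=v,\qquad \dot u=H_{ij}(\gamma)v^iv^j+J(\gamma)K(t,\gamma,v),\qquad\text{where } v\equiv J(\gamma)^{-1}u .
\eeq
In the same way, $\gamma_\epsilon$ and $u_\epsilon\equiv J_\epsilon(\gamma_\epsilon)\dot\gamma_\epsilon$ solve \eqref{system} with coefficients $J_\epsilon$, $H_\epsilon$ and $K^\epsilon$. These converge uniformly to $J$, $H$ and $K$, by Morrey's inequality and the right hand side of \eqref{H}.

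The vector fields are therefore uniformly bounded on a fixed neighborhood of $(t_0,x_0,J(x_0)v_0)$, and the initial data converge to this point. So the solutions exist on a common interval and are uniformly Lipschitz there, which proves (i). By the Arzel\`a--Ascoli Theorem, $(\gamma_\epsilon,u_\epsilon)$ converges uniformly along subsequences, and this is equivalent to $C^1$ convergence of $\gamma_\epsilon$. Every limit satisfies the integrated form of \eqref{system}, and hence is a weak solution. If the weak solution is unique, all limits coincide and the whole family converges. \hfill $\Box$

\section{Discussion of the torsion condition} \label{Sec_Discussion}

Condition \eqref{torsion} does not follow from the hypotheses of \cite{RT_geo}. Let
$$
\Gamma^1_{21}={\rm sign}(x^1),\qquad\text{all other components zero.}
$$
Then $\Gamma_1$ depends only on $x^1$, and $\Gamma_j=0$ for $j\neq1$. Hence $\Gamma\in L^\infty$ and $\Riem(\Gamma)=0$. But $T^1_{21}={\rm sign}(x^1)$ has a jump, whereas \eqref{H} and \eqref{skew} force $T$ to be continuous whenever $\Gamma_y$ is. So at points with $x^1=0$ there is no regularizing transformation and no weak solution. The same example shows that the optimal regularity theorem of \cite{RT_low} requires \eqref{torsion}.

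Replacing $\Gamma$ by its symmetric part $S$, which has the same geodesic equation, does not help. The curl of $S$ has the component
$$
\partial_1S^1_{12}-\partial_2S^1_{11}=\delta(x^1).
$$
Thus $\Riem(S)\notin L^p$, and by Lemma \ref{Lemma_curv} the connection $S$ cannot be regularized either.

\appendix

\section{Classical results used} \label{Sec_classical}

\emph{Sobolev calculus} \cite[Ch.~7]{GT}. For $q>n$ and a ball $B$, Morrey's inequality embeds $W^{1,q}(B)$ continuously in $C^0(\overline B)$. For $q\geq1$, the class $C^0\cap W^{1,q}$ is closed under products, inversion of invertible matrices, and composition with $C^1$ diffeomorphisms, and the usual differentiation rules hold. In particular, coordinate transformations can be composed and inverted, and \eqref{law} is consistent with these operations.

\emph{The Calder\'on--Zygmund inequality} \cite[Lemma~7.12 and Thm.~9.9]{GT}. For a ball $B$ and $1<q<\infty$, the Newtonian potential $Nf$ of $f\in L^q(B)$ satisfies
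\beq \label{CZ}
\Delta Nf=f,\qquad\|Nf\|_{W^{2,q}(B)}\leq C(q,B)\,\|f\|_{L^q(B)} .
\eeq
It follows that for any distribution $h$,
\beq \label{interior}
\Delta h=\sum_l\partial_lf_l\ \text{ with } f_l\in L^q\quad\Longrightarrow\quad h\in W^{1,q} .
\eeq
Indeed, on a small ball $h-\sum_l\partial_lNf_l$ is harmonic, and hence smooth by Weyl's Lemma.

\emph{Ordinary differential equations} \cite[Ch.~II, III]{Har_book}. By Peano's Theorem, a continuous system $\dot u=f(t,u)$ has a local solution for any initial data, and solutions can be continued as long as they remain in a compact subset of the domain of $f$. By Gronwall's inequality, a Lipschitz function on an interval with $|\dot u|\leq C|u|$ a.e.\ and $u(t_0)=0$ vanishes identically.

\section{Invariance of the weak curvature} \label{Sec_curvature}

We check that the tensor law for the curvature survives at low regularity, by approximation as in \cite[App.~B]{RT_geo}. If diffeomorphisms $y_\epsilon$ converge in $C^1$ to a diffeomorphism $y$, then for $q<\infty$,
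\beq \label{comp}
f_\epsilon\to f\ \text{ in }L^q\quad\Longrightarrow\quad f_\epsilon\circ y_\epsilon\to f\circ y\ \text{ in }L^q .
\eeq
This is clear for a fixed continuous function. The general case follows by density, since the composition operators are uniformly bounded on $L^q$ by change of variables.

Let $\Gamma\in L^{2p}$ and let $y$ be regularizing, so that $y\in W^{2,2p}$. Near any point, approximations as in Section \ref{Sec_moll} are obtained by mollifying $\Gamma_y$ and $y$. One may instead follow \cite{RT_geo} and let $y_\epsilon$ be the inverse of a mollification $x_\epsilon$ of $y^{-1}$. Then $y_\epsilon\to y$ in $C^1$, and
$$
D^2y_\epsilon=-J_\epsilon\,(D^2x_\epsilon\circ y_\epsilon)(J_\epsilon,J_\epsilon)
$$
converges in $L^{2p}$ by \eqref{comp}.

\begin{Lemma} \label{Lemma_curv}
Let $\Gamma\in L^{2p}$ and let $y$ be regularizing. Then $\Riem(\Gamma)$ equals the tensor pullback $y^*\Riem(\Gamma_y)\in L^p$. Moreover, $\Gamma^\epsilon\to\Gamma$ in $L^{2p}$ and $\Riem(\Gamma^\epsilon)\to\Riem(\Gamma)$ in $L^p$.
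\end{Lemma}

\begin{proof}
In the formula \eqref{law} for $\Gamma^\epsilon$, the second derivatives of $y_\epsilon$ converge in $L^{2p}$ and all other factors converge uniformly. So $\Gamma^\epsilon\to\Gamma$ in $L^{2p}$, and hence $\Riem(\Gamma^\epsilon)\to\Riem(\Gamma)$ as distributions. On the other hand, $\Gamma^\epsilon_y\to\Gamma_y$ in $W^{1,p}$ implies $\Riem(\Gamma^\epsilon_y)\to\Riem(\Gamma_y)$ in $L^p$. The tensor law for smooth connections and \eqref{comp} now give
$$
\Riem(\Gamma^\epsilon)=y_\epsilon^*\,\Riem(\Gamma_y^\epsilon)\longrightarrow y^*\Riem(\Gamma_y)\quad\text{in }L^p .
$$
The two limits must agree.
\end{proof}

\end{document}
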